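\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\dd{\mathrm d}
\def\eps{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\bar\nu}
\newcommand{\cW}{\mathcal W}

\title[Sharp localization for the lake equations]{Sharp localization of point vortices for the lake equations up to the first collision}
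\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Richardson's law for the lake equations is justified for any number of vortices of core size $\eps$, with arbitrary signs and distinct but otherwise arbitrary initial positions, up to the first collision of the limit trajectories. The cores follow these trajectories within $O(1/|\ln\eps|)$, and the whole support stays within $O(\ln|\ln\eps|/|\ln\eps|)$ of the arcs already travelled. The time range and both bounds are optimal for the class of data considered. For data supported in disks of radius $O(\eps)$ we also rule out filamentation: the supports stay in disks of radius $O(1/|\ln\eps|)$ for a time inversely proportional to a rearrangement deficit of the initial profiles, and up to the collision if these profiles are radially decreasing. In this regime we obtain the next term of the motion law. The results apply to coaxial vortex rings as well.
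\end{abstract}

\maketitle

\section{Introduction}

This paper deals with concentrated vortices in a shallow basin $\Omega\subset\R^2$ of variable depth $b$. The vertically averaged velocity $v$ solves the lake equations, which transport the potential vorticity $\omega=b^{-1}\curl v$. A vortex of core size $\eps$ moves at a speed of order
\[
L:=|\ln\eps|,
\]
and after rescaling time by this factor the equations read
\begin{equation}\label{eq:lake}
\left\{
\begin{aligned}
&\partial_t(b\omega_\eps)+L^{-1}\diver(bv_\eps\omega_\eps)=0,\quad \curl v_\eps=b\omega_\eps,\quad \diver(bv_\eps)=0&&\text{in }\Omega,\\
&bv_\eps\cdot \mathbf n=0\ \text{ on }\partial\Omega,\qquad \oint_{\mathcal C_k}v_\eps\cdot\boldsymbol\tau\,\dd s=\Gamma_\eps^k,
\end{aligned}\right.
\end{equation}
where the curves $\mathcal C_k$ are the shores of the islands, if any. By matched asymptotics, {\sc G. Richardson} \cite{Ri} found that a vortex of circulation $\gamma_i$ follows a level line of the depth according to
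\begin{equation}\label{eq:ODE}
\dot z_i=-\frac{\gamma_i}{4\pi}\nabla^\perp\ln b(z_i),\qquad z_i(0)=z_i^0,
\end{equation}
with $x^\perp=(-x_2,x_1)$. {\sc J. Dekeyser} and {\sc J. Van Schaftingen} \cite{DVS} proved this law for one vortex. Several vortices were treated by {\sc L. E. Hientzsch, C. Lacave} and {\sc E. Miot} \cite{HLM}, under the hypothesis that the $z_i^0$ lie on different connected components of the level sets of $b$. They show that, up to a mass $O(1/\ln L)$, each vortex stays in a disk of radius $(\ln L/L)^{1/2}$, and that its support satisfies
\begin{equation}\label{eq:HLM}
|b(x)-b(z_i^0)|\leq C_kL^{-k}\quad\text{for every }k<1/4 .
\end{equation}
The support is not localized along the level line. A filament could trail behind a vortex and be hit by the next one, and this is the reason for the hypothesis on the $z_i^0$.

The same obstruction is present for coaxial vortex rings, which correspond to $b(z,r)=r$. Rings in arbitrary positions were confined to disks of fixed radius, for a short time, by {\sc P. Butt\`a} and {\sc C. Marchioro} \cite{BM20}. The global result \cite{BCM22}, obtained with {\sc G. Cavallaro}, requires distinct radii and gives \eqref{eq:HLM}; see \cite{DLM} for helical filaments. The best transverse localization that we know of is due to {\sc M. Donati} and the authors of \cite{HLM}: in \cite{DHLM} they reach the width $L^{-1/2}$, for a short time and rings with distinct radii. They work in the leapfrogging regime of mutual distances $L^{-1/2}$, which we do not consider. For a single ring, {\sc D. Guo, I.-J. Jeong} and {\sc L. Zhao} \cite{GJZ} track the core for all times, with an error $O(1/L)$ on bounded intervals of the present time scale. They also prove that a filament does form if the initial support is large compared with the scale $1/L$.

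Here we remove the hypothesis on the level sets, obtain the optimal rates, and give conditions under which no filament forms.

\subsection*{Assumptions and main results}

The lakes are those of \cite{HLM}. In particular the depth may vanish on the shore.

\begin{assumption}\label{ass:lake}
The set $\Omega$ is a bounded domain of class $C^3$, with finitely many islands. Moreover $b=b_*\vartheta^\alpha$, where $\alpha\geq0$, $b_*,\vartheta\in C^3(\overline\Omega)$, $\inf b_*>0$, $\Omega=\{\vartheta>0\}$ and $\nabla\vartheta\neq0$ on $\partial\Omega$.
\end{assumption}

\begin{assumption}\label{ass:data}
Distinct points $z_1^0,\dots,z_N^0\in\Omega$, numbers $\gamma_i\neq0$ and $M_0>0$ are fixed. We have $|\Gamma_\eps^k|\leq M_0$ and $\omega_\eps^0=\sum_i\omega^0_{\eps,i}$, where
\begin{gather*}
0\leq\sgn(\gamma_i)\,\omega^0_{\eps,i}\leq M_0\eps^{-2},\qquad \int b\,\omega^0_{\eps,i}\,\dd x=\gamma_i,\qquad \supp\omega^0_{\eps,i}\subset B(z_i^0,M_0/L),\\
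\iint\ln_+\frac{|x-y|}{\eps}\,\omega^0_{\eps,i}(x)\,\omega^0_{\eps,i}(y)\,\dd x\,\dd y\leq M_0 .
\end{gather*}
\end{assumption}

We call the data \emph{sharply concentrated} if in addition $\supp\omega^0_{\eps,i}\subset B(z_i^0,M_0\eps)$. The last condition is then automatic, after enlarging $M_0$, and this is the class of profiles of \cite{HLM}. We write $\omega_{\eps,i}(t)$ for the transport of $\omega_{\eps,i}^0$ by the flow. Let $T_*\in(0,\infty]$ be the supremum of the times up to which the solutions $z_i$ of \eqref{eq:ODE} stay in $\Omega$ and are pairwise distinct. Under the hypotheses of \cite{HLM} one has $T_*=\infty$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:lake} and \ref{ass:data} hold and let $0<T<T_*$. There are $C,\eps_0>0$, depending only on the lake, $(z_i^0)$, $(\gamma_i)$, $M_0$ and $T$, such that the following holds for $\eps\leq\eps_0$ and $t\in[0,T]$.
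\begin{enumerate}[(i)]
\item There are points $q_i=q_i(t)$ with $|q_i(t)-z_i(t)|\leq C/L$ such that, for $2\eps\leq r\leq1/C$,
\[
\sum_i\Big|\gamma_i-\int_{B(q_i,r)}b\,\omega_\eps(t)\,\dd x\Big|+\int_{\Omega\setminus\bigcup_iB(q_i,r)}b\,|\omega_\eps(t)|\,\dd x\leq\frac{C}{\ln(r/\eps)} .
\]
\item Let $I(i)$ be the set of those $j$ for which $z_j^0$ and $z_i^0$ lie in the same connected component of $A:=\bigcup_lz_l([0,T])$. Then every $x\in\supp\omega_{\eps,i}(t)$ satisfies
\[
\dist\Big(x,\bigcup_{j\in I(i)}z_j([0,t])\Big)+|b(x)-b(z_i^0)|\leq C\,\frac{\ln L}{L}.
\]
If $\nabla b(z_i^0)=0$, then $\supp\omega_{\eps,i}(t)\subset B(z_i^0,C/L)$.
\end{enumerate}
\end{theorem}

In particular \eqref{eq:HLM} holds for every $k<1$, and a disk of radius $O(1/L)$ centered at $z_i(t)$ carries the circulation $\gamma_i+O(1/L)$. Item (i) concerns the total vorticity, because a vortex may cross the wake of another one. When $I(i)=\{i\}$, as in \cite{HLM}, only $\omega_{\eps,i}$ is present near $z_i$. If the circulations $\gamma_{\eps,i}$ merely converge to $\gamma_i$, the proofs apply to the trajectories $z_i(\gamma_{\eps,i}t/\gamma_i)$, with $A$ defined by a slightly larger $T$.

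The second result localizes the support in both directions. Let $f_i=b\,\omega^0_{\eps,i}/\gamma_i$, let $f_i^*$ be its symmetric decreasing rearrangement, and set
\begin{gather*}
W_{\eps,i}=\iint\ln|x-y|\,f_i(x)f_i(y)\,\dd x\,\dd y,\\
D_\eps=\max_i\Big(W_{\eps,i}-\iint\ln|x-y|\,f_i^*(x)f_i^*(y)\,\dd x\,\dd y\Big).
\end{gather*}
For sharply concentrated data, $W_{\eps,i}=-L+O(1)$ and $0\leq D_\eps\leq C$. If each $|\omega^0_{\eps,i}|$ is radially nonincreasing about some point, then $D_\eps\leq C\eps$ (Remark~\ref{rem:D}).

\begin{theorem}\label{thm:disk}
In the setting of Theorem~\ref{thm:main}, let the data be sharply concentrated. There are $c,C,\eps_0>0$ and $\eta_\eps\to0$, depending on the same quantities, and $C^1$ curves $p_i$ with $|p_i(0)-z_i^0|\leq C\eps$, such that for $\eps\leq\eps_0$ and all $t\in[0,T]$ with $tD_\eps\leq c$,
\begin{gather}
\supp\omega_{\eps,i}(t)\subset B\Big(p_i(t),\frac{C\sqrt{tD_\eps}+\eta_\eps}{L}\Big),\qquad |p_i(t)-z_i(t)|\leq\frac CL,\label{eq:disk}\\
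\Big|L\dot p_i(t)-\frac{\gamma_i}{4\pi}\Big(W_{\eps,i}-\frac12\Big)\nabla^\perp\ln b(p_i(t))-F_i(t)\Big|\leq\eta_\eps.\label{eq:law}
\end{gather}
Here $F_i$, given explicitly in \eqref{eq:F}, is the velocity due to the other vortices, the islands and the regular part of the Green function.
\end{theorem}

Thus \eqref{eq:HLM} holds with $k=1$, and in both directions, on a time interval independent of $\eps$. If $D_\eps\to0$, this interval is $[0,T]$ for any $T<T_*$ and the supports have diameter $o(1/L)$.

\begin{proposition}\label{prop:sharp}
These results are optimal in the following sense.
\begin{enumerate}[(i)]
\item There are sharply concentrated data for which Theorem~\ref{thm:main}(i) fails at times arbitrarily close to $T_*$ from above.
\item There are sharply concentrated data and $t_1\in(0,T_*)$, $c>0$ such that $|b(x)-b(z_1^0)|\geq c/L$ for all $x\in\supp\omega_{\eps,1}(t_1)$ and all small $\eps$.
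\item There are data with $N=1$ satisfying Assumption~\ref{ass:data}, and $t_1\in(0,T_*)$, $c>0$ such that, for all small $\eps$, $|b(x)-b(z_1^0)|\geq c\ln L/L$ for some $x\in\supp\omega_\eps(t_1)$.
\end{enumerate}
\end{proposition}

One question remains open. The data in (iii) are not sharply concentrated. We do not know whether sharply concentrated data with $D_\eps$ of order one can shed a filament after the time $c/D_\eps$. For such data and times, the gap between $1/L$ and $\ln L/L$ in \eqref{eq:HLM} is not closed.

\begin{remark}
The proofs of the two theorems use only the facts recalled in Section~\ref{sec:pre}, on a compact subset of $\Omega$. These are classical for the axisymmetric Euler equations without swirl, where $\Omega=\R\times(0,\infty)$ and $b(z,r)=r$. Both theorems therefore hold for coaxial rings, including rings of equal radii. In that case $2\pi R(x,y)=-\sqrt{rr'}\,(\ln(8\sqrt{rr'})-2)+O(|x-y|^2\ln|x-y|)$ in \eqref{eq:G}. For one ring, \eqref{eq:law} gives the speed $\frac{\gamma}{4\pi r}(\ln 8r-W_\eps-\frac12)+o(1)$ in the original time variable. A uniform circular core of radius $\eps$ has $W_\eps=\ln\eps-\frac14+o(1)$, which is Kelvin's formula. For steady rings, see \cite{Fr,AW}.
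\end{remark}

We now describe the method and its sources. Concentration is deduced from the energy, following {\sc B. Turkington} \cite{Tu} and \cite{BCM00}; see also \cite{DHLM,GJZ}. We localize around the limit trajectories and close a Gronwall estimate, in the spirit of the work of {\sc R. Jerrard} and {\sc D. Smets} \cite{JS} on the Gross--Pitaevskii equation. The supports need not be disjoint for this, provided that vorticities of opposite signs stay apart, and before $T_*$ the arcs travelled by vortices of opposite signs cannot meet. The supports are controlled by an iteration on the mass beyond a sequence of levels, an idea of {\sc C. Marchioro} and {\sc M. Pulvirenti} \cite{MP}, see also \cite{ISG}. We use moving levels and a quadratic recursion of De Giorgi type, which loses no logarithm. For planar flows, a confinement bound without logarithmic loss was recently obtained by {\sc D. Cao, J. Fan} and {\sc G. Wang} \cite{CFW}. The rearrangement deficit is used for nearly circular planar vortices in \cite{Me,CW}. Finally, Theorem~\ref{thm:disk} exploits the closed streamlines that surround a core up to a distance of order $1/L$ in the moving frame.

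Section~\ref{sec:pre} collects known facts on \eqref{eq:lake}. Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to estimates under a separation hypothesis, which are proved in Sections~\ref{sec:weak} and \ref{sec:strong}. Theorem~\ref{thm:disk} is proved in Section~\ref{sec:disk} and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. From now on $\eps$ is small and is mostly omitted from the notation.

\section{Preliminary results: flow and Biot--Savart law}\label{sec:pre}

\subsection{Well-posedness}
The following statement is proved in \cite{BrM,LNP,AL} and \cite[Section 2.1]{HLM}.

\begin{proposition}\label{prop:WP}
For bounded and compactly supported $\omega^0$, System~\eqref{eq:lake} has a unique global weak solution with bounded vorticity. The velocity is continuous in $(t,x)$ and log-Lipschitz in $x$, with bounds depending only on the lake, $\|\omega^0\|_{L^\infty}$ and $(\Gamma^k)$. The flow $X_t$ of $v/L$ is a homeomorphism of $\Omega$, and $\omega(t)=\omega^0\circ X_t^{-1}$.
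\end{proposition}

Since $\diver(bv)=0$, the flow preserves $b\,\dd x$. The measures
\[
\mu=b\,\omega\,\dd x,\qquad\mu_i=b\,\omega_i\,\dd x,\qquad\nu=|\mu|
\]
are thus pushed forward by $X_t$, and their densities are at most $C\eps^{-2}$. If $\nu'$ is a sum of some of the $|\mu_i|$ and $f\in C^1$, then
\begin{equation}\label{eq:transport}
\frac{\dd}{\dd t}\int f\,\dd\nu'=\int\big(\partial_tf+L^{-1}v\cdot\nabla f\big)\,\dd\nu' .
\end{equation}

\subsection{Decomposition of the velocity}
We recall from \cite[Section 2.2 and Section 3.1]{HLM}, which rests on \cite{LNP,DVS,AL}, that
\begin{gather}
v=\frac1b\nabla^\perp\int G(\cdot,y)\,\dd\mu(y)+\frac1b\sum_k\Big(\Gamma^k+\int\varphi_k\,\dd\mu\Big)\nabla^\perp\psi_k,\label{eq:BS}\\
G(x,y)=\frac1{2\pi}\sqrt{b(x)b(y)}\,\ln|x-y|+R(x,y).\label{eq:G}
\end{gather}
Here $G$ is the symmetric Dirichlet Green function of $\diver(b^{-1}\nabla\cdot)$, and $\varphi_k,\psi_k\in C^2(\Omega)$ are fixed solutions of the homogeneous equation. The function $R(\cdot,y)$ is bounded in $W^{2,4}_{\rm loc}(\Omega)$, locally uniformly in $y\in\Omega$, and $\nabla_x^2G$ is locally bounded off the diagonal.

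Being symmetric, $R$ is locally Lipschitz in $(x,y)$. As $W^{2,4}$ embeds compactly in $C^1$, $\nabla_xR$ is jointly continuous, and by symmetry $R\in C^1(\Omega\times\Omega)$. With $z_j=z_j(t)$, we define $F_i=F_i^{\rm self}+F_i^{\rm ext}$ by
\begin{equation}\label{eq:F}
\begin{aligned}
b(z_i)F_i^{\rm self}&=\gamma_i\nabla_x^\perp R(z_i,z_i),\\
b(z_i)F_i^{\rm ext}&=\sum_{j\neq i}\gamma_j\nabla_x^\perp G(z_i,z_j)+\sum_k\Big(\Gamma^k+\sum_j\gamma_j\varphi_k(z_j)\Big)\nabla^\perp\psi_k(z_i).
\end{aligned}
\end{equation}

Set $K(x)=x^\perp/|x|^2$ and $a=\frac12\nabla\ln b$. Then $\dot z_i=-\frac{\gamma_i}{2\pi}a(z_i)^\perp$ and
\begin{equation}\label{eq:gradG}
\nabla_xG(x,y)=\frac{\sqrt{b(x)b(y)}}{2\pi}\Big(\frac{x-y}{|x-y|^2}+a(x)\ln|x-y|\Big)+\nabla_xR(x,y).
\end{equation}

\begin{lemma}\label{lem:basic}
Assume that $\supp\nu$ stays in a fixed compact set $U\subset\Omega$, and let $\ell(x)=\int\ln|x-y|\,\dd\mu(y)$. For $x\in U$ and any Borel set $E$,
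\begin{gather}
v(x)=\frac1{2\pi}\int K(x-y)\,\dd\mu(y)+\frac{\ell(x)}{2\pi}a(x)^\perp+O(1),\label{eq:v}\\
\int\ln_+\frac{\eps}{|x-y|}\,\dd\nu(y)\leq C,\qquad\int_E\big|\ln|x-y|\big|\,\dd\nu(y)\leq CL\,\nu(E)+C\eps^2.\label{eq:log}
\end{gather}
Let $\mu'$ be $\mu$ or one of the $\mu_i$, and let $v'=v-b^{-1}\nabla^\perp\int G(\cdot,y)\,\dd\mu'(y)$. If $v'$ is bounded and Lipschitz on $\supp\mu'$, uniformly in $\eps$, then
\begin{multline}\label{eq:energy}
2\pi\frac{\dd}{\dd t}\iint G\,\dd\mu'\dd\mu'\\
=\frac2L\iint\sqrt{b(x)b(y)}\;a(x)\cdot v'(x)\ln|x-y|\,\dd\mu'(x)\dd\mu'(y)+O\Big(\frac1L\Big)=O(1).
\end{multline}
\end{lemma}

\begin{proof}
Formula \eqref{eq:v} follows from \eqref{eq:BS}, \eqref{eq:gradG} and $\sqrt{b(y)/b(x)}=1+O(|x-y|)$. The density bound gives $\int\ln_+(s/|x-y|)\,\dd\nu(y)\leq Cs^2\eps^{-2}$, and the choices $s=\eps$ and $s=\eps^2$ yield \eqref{eq:log}.

Next write $\iint G\,\dd\mu'\dd\mu'$ in Lagrangian variables. The time derivative of $G(X_t(x),X_t(y))$ is bounded by $C_\eps/|X_t(x)-X_t(y)|$, which is integrable, so we may differentiate under the integral. The result is $\frac2L\iint\nabla_xG(x,y)\cdot v(x)\,\dd\mu'\dd\mu'$. Here $v$ may be replaced by $v'$, because $v-v'$ is orthogonal to $\int\nabla_xG\,\dd\mu'(y)$. Insert \eqref{eq:gradG}. After symmetrization the first term involves $(x-y)\cdot(v'(x)-v'(y))/|x-y|^2$, which is bounded, and so is the last term. This and \eqref{eq:log} prove \eqref{eq:energy}.
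\end{proof}

\section{Reduction to separated groups of vortices}\label{sec:red}

Fix $T<T_*$. We call \emph{group} the set of indices associated with a connected component of $A=\bigcup_iz_i([0,T])$.

\begin{lemma}\label{lem:arcs}
Within a group, all the $\gamma_i$ have the same sign and all the $b(z_i^0)$ are equal. Either the group consists of one index with $\nabla b(z_i^0)=0$, or $\dot z_i$ does not vanish on $[0,T]$ for any of its indices.
\end{lemma}

\begin{proof}
All the $z_i$ run along integral curves of $V=-\frac1{4\pi}\nabla^\perp\ln b$. The depth is constant on such a curve, and a curve through a zero of $V$ is constant. It remains to exclude $z_i(t_1)=z_j(t_2)$ with $\gamma_i>0>\gamma_j$ and $t_1,t_2\leq T$. In that case the two arcs join into an integral curve $\zeta:[0,S]\to\Omega$ of $V$ from $z_i^0$ to $z_j^0$, with $S=\gamma_it_1+|\gamma_j|t_2$. By uniqueness, $z_i(t)=\zeta(\gamma_it)$ and $z_j(t)=\zeta(S-|\gamma_j|t)$ as long as the arguments lie in $[0,S]$. These points coincide at $t=S/(\gamma_i+|\gamma_j|)\leq T$, which contradicts $T<T_*$.
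\end{proof}

Choose $\rho\leq1/10$ such that $10\rho$ is smaller than $\dist(A,\partial\Omega)$, than the distances between components of $A$, and than $|z_i(t)-z_j(t)|$ for $i\neq j$ and $t\leq T$. Set $U=\{x:\dist(x,A)\leq\rho\}$ and
\[
T_\eps=\sup\{t\in[0,T]:\ \supp\omega(s)\subset U\text{ for all }s\leq t\}>0 .
\]
On $[0,T_\eps]$, each $\omega_i$ stays within $\rho$ of its own component of $A$, by continuity of the flow. Vorticities from different groups are therefore at distance at least $8\rho$. Moreover $\mu=\sigma\nu$ for a fixed function $\sigma\in C_c^\infty(\R^2)$, equal to $\sigma_i:=\sgn\gamma_i$ within distance $3\rho$ of the component of $z_i^0$.

\begin{proposition}\label{prop:red}
The conclusions of Theorem~\ref{thm:main} hold for $t\in[0,T_\eps]$, with constants independent of $T_\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:red}]
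For small $\eps$, item (ii) places $\supp\omega(T_\eps)$ within $\rho/2$ of $A$. Since the flow is continuous, this forces $T_\eps=T$.
\end{proof}

\section{Energy estimates and weak concentration}\label{sec:weak}

In this section and the next, $t\leq T_\eps$. Insert \eqref{eq:v} in \eqref{eq:transport} and symmetrize the term containing $K$. The function $(\sigma(y)\nabla f(x)-\sigma(x)\nabla f(y))\cdot K(x-y)$ is bounded by $C\|\nabla f\|_{W^{1,\infty}}$, so
\begin{equation}\label{eq:weakform}
\frac{\dd}{\dd t}\int f\,\dd\nu=\int\Big(\partial_tf+\frac{\ell}{2\pi L}\,a^\perp\cdot\nabla f\Big)\dd\nu+O\Big(\frac{\|\nabla f\|_{W^{1,\infty}}}{L}\Big),
\end{equation}
where $|\ell|\leq CL$ by \eqref{eq:log}.

Let $\chi\in C_c^\infty(B(0,3\rho);[0,1])$ be equal to $1$ on $B(0,2\rho)$. Put $\chi_i=\chi(\cdot-z_i(t))$, $\nu_i=\chi_i\nu$ and $\nu_0=\nu-\sum_{i\geq1}\nu_i$. With $\lambda(x)=\min\{L,\ln_+(|x|/\eps)\}$ we define, for $i\geq1$,
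\begin{gather*}
M_i=\int\dd\nu_i,\qquad P_i=\int b\,\dd\nu_i,\qquad Z_i=\int(x-z_i)\,\dd\nu_i,\qquad J_i=\iint\lambda(x-y)\,\dd\nu_i\dd\nu_i,\\
w(t)=\int\min_i|x-z_i(t)|\,\dd\nu,\qquad Y(t)=\frac1L+\int_0^tw(s)\,\dd s .
\end{gather*}
The mass of $\nu$ outside $\bigcup_iB(z_i,\rho)$ is at most $w/\rho$, and
\begin{equation}\label{eq:w}
\sum_i\int|x-z_i|\,\dd\nu_i\leq w\leq\sum_i\int|x-z_i|\,\dd\nu_i+C\nu_0(\Omega).
\end{equation}
At $t=0$ we have $M_i=|\gamma_i|$, $J_i\leq C$ and $|P_i-|\gamma_i|b(z_i^0)|+|Z_i|+w\leq C/L$.

\begin{lemma}\label{lem:MP}
We have $\big|M_i-|\gamma_i|\big|+\big|P_i-|\gamma_i|b(z_i^0)\big|+\nu_0(\Omega)\leq CY$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:weakform} to $\chi_i$ and to $b\chi_i$. The derivatives of $\chi_i$ vanish on $\bigcup_jB(z_j,\rho)$ and $a^\perp\cdot\nabla b=0$. Hence $|\dot M_i|+|\dot P_i|\leq C(w+1/L)$. Finally, $\nu_0(\Omega)=\sum_i(|\gamma_i|-M_i)$.
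\end{proof}

\begin{lemma}\label{lem:J}
We have $J_i\leq CL(Y+w^2)$.
\end{lemma}

\begin{proof}
Let $\mathcal E=\iint b(x)(L-\lambda(x-y))\,\dd\nu\dd\nu$, and note that
\[
L-\lambda(x)=\min\{L,\ln_+(1/|x|)\}.
\]
We use \eqref{eq:G}, the first bound in \eqref{eq:log}, the estimate $\sqrt{b(x)b(y)}=b(x)+O(|x-y|)$, and the separation of opposite signs. They give $\mathcal E=-2\pi\iint G\,\dd\mu\dd\mu+O(1)$. By \eqref{eq:energy} with $\mu'=\mu$,
\[
\mathcal E(t)=\mathcal E(0)+O(1)=L\sum_i\gamma_i^2b(z_i^0)+O(1).
\]
Now expand $\mathcal E$ according to $\nu=\nu_0+\sum_i\nu_i$. The pairs with $|x-y|\geq\rho$ contribute $O(1)$, and this covers the terms $\nu_i\otimes\nu_j$ with $1\leq i\neq j$. If $|x-y|<\rho$ and one of the two points belongs to $\supp\nu_0$, then both are outside $\bigcup_jB(z_j,\rho)$. Such pairs contribute at most $CLw^2$. Therefore
\[
\mathcal E\leq\sum_i\big(LM_iP_i-J_i\min_Ub\big)+CLw^2+C .
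\]
We conclude with Lemma~\ref{lem:MP} and $LY\geq1$.
\end{proof}

\begin{lemma}\label{lem:Z}
We have $|Z_i|\leq CY$.
\end{lemma}

\begin{proof}
Take $f=(x-z_i)\chi_i$ in \eqref{eq:weakform} and use $a(x)=a(z_i)+O(|x-z_i|)$:
\[
\dot Z_i=-M_i\dot z_i+\frac{a(z_i)^\perp}{2\pi L}\int\ell\,\dd\nu_i+O\Big(w+\frac1L\Big).
\]
Since $\nu_0(\Omega)\leq Cw$, \eqref{eq:log} gives $\int\ell\,\dd\nu_i=-\sigma_i(LM_i^2-J_i)+O(1+Lw)$. As $\dot z_i=-\frac{\gamma_i}{2\pi}a(z_i)^\perp$ and $w$ is bounded, the two previous lemmas yield
\[
|\dot Z_i|\leq C\Big(\big|M_i-|\gamma_i|\big|+\frac{J_i}{L}+w+\frac1L\Big)\leq C(Y+w).
\]
It remains to integrate, $Y$ being nondecreasing.
\end{proof}

\begin{proposition}\label{prop:weak}
On $[0,T_\eps]$ we have $w\leq C/L$ and $J_i\leq C$, and Theorem~\ref{thm:main}(i) holds with $q_i\in\supp\nu_i$.
\end{proposition}

\begin{proof}
By convexity of the exponential, $|x|\leq\eps+\lambda(x)/L$ for $|x|\leq1$. From the identity $M_i(x-z_i)=Z_i+\int(x-y)\,\dd\nu_i(y)$ we get
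\[
M_i\int|x-z_i|\,\dd\nu_i\leq M_i|Z_i|+M_i^2\eps+J_i/L .
\]
Consider the maximal initial interval on which $w\leq w_0$, where $w_0$ is a small constant. There $M_i\geq|\gamma_i|/2$ by Lemma~\ref{lem:MP}, and \eqref{eq:w} and the three lemmas give $w\leq C(Y+w^2)$. For $w_0$ small this implies $w\leq CY$, and Gronwall's lemma gives $w\leq C/L$. The interval is therefore $[0,T_\eps]$, on which $Y\leq C/L$ and $J_i\leq C$.

Choose $q_i\in\supp\nu_i$ with $\int\lambda(x-q_i)\,\dd\nu_i\leq J_i/M_i$. For $2\eps\leq r\leq\rho/2$, Chebyshev's inequality gives $\nu_i(\{|x-q_i|\geq r\})\leq C/\ln(r/\eps)$. The choice $r=\sqrt\eps$, together with $w\leq C/L$, shows that $|q_i-z_i|\leq C/L$. Hence $\mu=\sigma_i\nu_i$ on $B(q_i,\rho/2)$, and (i) follows from Lemma~\ref{lem:MP}.
\end{proof}

\section{Strong localization along the trajectories}\label{sec:strong}

\subsection{A comparison principle}
The next lemma says that a mass $m$ of one sign cannot carry itself across a barrier by more than $C\sqrt{mt/L}$. No bound on its density enters the estimate.

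\begin{lemma}\label{lem:barrier}
Let $\mu'$ be a sum of some $\mu_i$ of the same sign, let $\nu'=|\mu'|$, and let $t_1,h,m,C_0>0$. For $t\leq t_1$, let $O_t$ be a Borel set with $\nu'_t(O_t)\leq m$, and put
\[
u(t,x)=v(t,x)-\frac1{2\pi}\int_{O_t}K(x-y)\,\dd\mu'_t(y).
\]
Let $\phi(t,x)$ be continuous and, where $\phi>0$, of class $C^1$ in $(t,x)$ and $C^2$ in $x$. Assume that
\begin{enumerate}[(a)]
\item $\phi(0,\cdot)\leq0$ on $\supp\nu'_0$;
\item on a convex set containing $\supp\nu'_t$, $\phi(t,\cdot)$ is $C_0$-Lipschitz, and $|\nabla^2\phi|\leq C_0/h$ where $\phi>0$;
\item if $x\in\supp\nu_t'$ and $\phi(t,x)>0$, then $x\in O_t$ and $\partial_t\phi+L^{-1}u\cdot\nabla\phi\leq0$ at $(t,x)$.
\end{enumerate}
There is $C_1$, depending only on $C_0$, such that if $C_1t_1m\leq Lh^2$, then $\phi(t,\cdot)\leq2h$ on $\supp\nu'_t$ for all $t\leq t_1$.
\end{lemma}

\begin{proof}
Let $\beta=32C_0^2m/(Lh)$, $\tilde\phi=\phi-\beta t$ and $s_n=(1-2^{-n})h$. Define the decreasing sequence of sets
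\[
S_0(t)=O_t\cap\supp\nu_t',\qquad S_n(t)=\{x\in\supp\nu'_t:\ \tilde\phi(t,x)>s_n\}\quad(n\geq1),
\]
and let $m_n=\sup_{t\leq t_1}\nu_t'(S_n(t))$. We claim that $m_n\leq4^{1-n}m$. This is clear for $n=0,1$. Let $n\geq0$ and assume the claim up to the index $n+1$.

If $x\in S_{n+1}$ and $y\in S_j\setminus S_{j+1}$ with $j<n$, then $C_0|x-y|\geq s_{j+2}-s_{j+1}=2^{-j-2}h$. Consequently
\[
\int_{S_0\setminus S_n}\frac{\dd\nu'(y)}{|x-y|}\leq\frac{4C_0}{h}\sum_{j<n}2^jm_j\leq\frac{32C_0m}{h}.
\]
By (c) and the choice of $\beta$, it follows that on $S_{n+1}$
\[
\partial_t\tilde\phi+\frac1Lv\cdot\nabla\tilde\phi\leq\frac1{2\pi L}\nabla\tilde\phi(x)\cdot\int_{S_n}K(x-y)\,\dd\mu'(y).
\]
Let $\theta_n$ be smooth and nondecreasing, equal to $0$ below $s_{n+1}$ and to $1$ above $s_{n+2}$, with $|\theta_n^{(j)}|\leq C(2^n/h)^j$ for $j=1,2$. Set $f=\theta_n(\tilde\phi)$. By (b), $\nabla f$ is Lipschitz on $\supp\nu'_t$ with constant $C4^n/h^2$, and it vanishes on $\supp\nu_t'\setminus S_{n+1}$. Since $\mu'$ has one sign, \eqref{eq:transport} and symmetrization give
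\[
\frac{\dd}{\dd t}\int f\,\dd\nu'\leq\frac1{4\pi L}\iint_{S_n\times S_n}\frac{|\nabla f(x)-\nabla f(y)|}{|x-y|}\,\dd\nu'\dd\nu'\leq\frac{C4^nm_n^2}{Lh^2}.
\]
The integral of $f$ vanishes at $t=0$ by (a). Thus
\[
m_{n+2}\leq\frac{Ct_1m}{Lh^2}\,4^{2-n}m\leq4^{-1-n}m
\]
if $C_1$ is large, which proves the claim. Letting $n\to\infty$, we see that the open set $\{\tilde\phi(t,\cdot)>h\}$ carries no mass. Finally, $\beta t_1\leq h$ if $C_1\geq32C_0^2$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:red}}
Fix a group $I$. We apply Lemma~\ref{lem:barrier} with $\mu'=\sum_{i\in I}\mu_i$ and $O_t=\R^2\setminus\bigcup_{i\in I}B(q_i,\sqrt\eps)$. By Proposition~\ref{prop:weak} we may take $m=C/L$. Below, $\kappa$ is a large constant to be chosen. The constants $C$ do not depend on $\kappa$, and $\eps$ is small depending on $\kappa$.

\smallskip
\emph{Moving vortices.} Let $t_1\leq T_\eps$, $A_1=\bigcup_{i\in I}z_i([0,t_1])$ and $h=\kappa/L$. Suppose that $t\leq t_1$, $x\in\supp\nu'_t$ and $\dist(x,A_1)\geq h$. For $\kappa$ large, $|x-y|\geq|x-z_i(t)|/2$ for all $y\in B(q_i,\sqrt\eps)$ and $i\in I$. In particular $x\in O_t$. The set $O_t$ contributes $O(1)$ to $\ell(x)$ by \eqref{eq:log}, and the other groups are far away. So \eqref{eq:v} gives
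\begin{equation}\label{eq:u}
|u(t,x)|\leq C_2\sum_{i\in I}\frac1{|x-z_i(t)|},
\end{equation}
with $C_2$ independent of $\kappa$. Define
\[
\Xi(t,x)=\frac{3C_2}{L}\sum_{i\in I}\int_0^t\frac{\dd s}{(|x-z_i(s)|^2+h^2)^{1/2}} .
\]
By Lemma~\ref{lem:arcs}, $[0,T]$ splits into finitely many intervals on each of which one component of $\dot z_i$ is bounded away from zero. Taking the corresponding component of $z_i(s)$ as the variable of integration, we find
\[
0\leq\Xi\leq\frac{C\ln L}{L},\qquad|\nabla\Xi|\leq\frac{C}{Lh}=\frac C\kappa,\qquad|\nabla^2\Xi|\leq\frac{C}{Lh^2}=\frac{C}{\kappa h}.
\]
Let $d$ be a mollification of $\dist(\cdot,A_1)$ at scale $h$, so that $|d-\dist(\cdot,A_1)|\leq h$, $|\nabla d|\leq1$ and $|\nabla^2d|\leq C/h$. Set
\[
\phi=d-\Xi-2h .
\]
For $\kappa$ large, (a) holds, $|\nabla\phi|\leq2$, and (b) holds with an absolute constant $C_0$. Where $\phi>0$ we have $\dist(x,A_1)>h$, and hence
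\[
\partial_t\phi\leq-\frac{3C_2}{\sqrt2\,L}\sum_{i\in I}\frac1{|x-z_i(t)|}.
\]
With \eqref{eq:u} this gives (c). The condition $C_1t_1m\leq Lh^2$ holds as soon as $CT\leq\kappa^2$. The lemma then shows that $\dist(x,A_1)\leq5h+\Xi\leq C\ln L/L$ on $\supp\nu'_{t_1}$. Since $b=b(z_i^0)$ on $A_1$ and $t_1$ is arbitrary, item (ii) is proved for this group.

\smallskip
\emph{A vortex at rest.} Now $I=\{i\}$, $z_i(t)\equiv z_i^0$, $a(z_i^0)=0$ and $\nu'=\nu_i$. Let $g(t)$ be the barycenter of $\nu'$. Proposition~\ref{prop:weak} gives $|g-z_i^0|\leq C/L$ and $\int|\ell|\,|a|\,\dd\nu'\leq CLw\leq C$. By \eqref{eq:v} and the oddness of $K$, $|\dot g|\leq C/L$.

Put $r=\kappa/L$ and suppose that $\supp\nu'_t\subset\overline B(g(t),r)$ for $t\leq t_1$. Then $|g-q_i|\leq\sqrt\eps+Cr/L$. Let $x\in\supp\nu_t'$ with $|x-g|\geq r/4$. We have $x\in O_t$, and for $y\in B(q_i,\sqrt\eps)$,
\[
|K(x-y)-K(x-g)|\leq C|y-g|/r^2\leq C .
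\]
Also $|a(x)\ell(x)|\leq Cr\ln L\leq1$. As $K(x-g)\cdot(x-g)=0$, we obtain $u\cdot(x-g)\leq C|x-g|$. Lemma~\ref{lem:barrier} therefore applies, for $\kappa$ large, to
\[
\phi=|x-g(t)|-\frac r4-\frac{Ct}{L},\qquad h=\frac r{16}.
\]
It gives $|x-g|\leq3r/8+CT/L\leq r/2$ on the support. By continuity, the assumed inclusion holds on all of $[0,T_\eps]$. This completes the proof of Proposition~\ref{prop:red}, and hence of Theorem~\ref{thm:main}. \qed

\section{Localization in disks and the refined motion law}\label{sec:disk}

The data are now sharply concentrated, and the results of Section~\ref{sec:weak} hold on $[0,T]$. Let $g_i$ be the barycenter of $|\mu_i|$. We fix $\delta\in(0,\delta_0]$, where $\delta_0\leq1$ is a small constant, and set $r=\delta/L$. We work on an interval $[0,t_1]\subset[0,T]$ on which
\begin{equation}\label{eq:boot}
\supp\omega_i(t)\subset\overline B(g_i(t),r)\quad\text{for all }i .
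\end{equation}
The constants are independent of $\delta$. The symbol $o(1)$ refers to $\eps\to0$ with $\delta$ fixed, and is uniform in $t$, $t_1$ and the data.

Since $w\leq C/L$, each $g_i$ is within $C/L$ of some $z_j$, and $j=i$ by continuity. Thus $\nu_i=|\mu_i|$. We fix $i$ and drop it from the notation, except in $\mu_i$ and $\omega_i$. Let
\begin{gather*}
\bn=\mu_i/\gamma,\qquad O_t=\R^2\setminus B(q,\eps^{1/4}),\qquad m(t)=\bn(O_t),\\
\ba(t)=a(g(t)),\qquad W(t)=\iint\ln|x-y|\,\dd\bn\dd\bn .
\end{gather*}
The measure $\bn$ is a probability. By Proposition~\ref{prop:weak} and \eqref{eq:log}, $m\leq C/L$ and $W=-L+O(1)$. Moreover
\begin{equation}\label{eq:first}
|g-q|\leq2rm+\eps^{1/4},\qquad\int|x-g|\,\dd\bn\leq CL^{-2}.
\end{equation}

The field $v'$ of Lemma~\ref{lem:basic}, for $\mu'=\mu_i$, is bounded and Lipschitz on $\overline B(g,r)$, where it equals $F^{\rm ext}(t)+o(1)$. We insert in \eqref{eq:gradG} the expansions $\sqrt{b(y)/b(x)}=1-a(x)\cdot(x-y)+O(|x-y|^2)$ and $a(x)=\ba+O(|x-g|)$. Using \eqref{eq:log} and the continuity of $\nabla_xR$, we obtain for $x\in\overline B(g,r)$
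\begin{multline}\label{eq:fine}
\frac{2\pi}{\gamma}\big(v(x)-F\big)=\int\Big(K(x-y)-(\ba\cdot e)e^\perp+\ba^\perp\ln|x-y|\Big)\dd\bn(y)\\
+O(L|x-g|)+o(1),
\end{multline}
where $e=(x-y)/|x-y|$.

\subsection{A corrected center}
The velocity of $g$ depends on the instantaneous shape of the core. A small correction removes this dependence. Identify $\R^2$ with $\mathbb C$, so that $x^\perp=\mathrm ix$, and set
\[
Q=\int(x-g)^2\,\dd\bn,\qquad p=g+\tfrac12\,\overline{\ba}\,Q .
\]
By \eqref{eq:first}, $|p-g|\leq C|Q|\leq CL^{-3}$. Also $|p(0)-z^0|\leq C\eps$.

\begin{lemma}\label{lem:p}
We have $|\dot g|\leq C$, $W(t)=W(0)+o(1)$ and
\begin{equation}\label{eq:p}
L\dot p=\frac{\gamma}{2\pi}\Big(W(0)-\frac12\Big)a(p)^\perp+F+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In complex notation, $(\ba\cdot e)e^\perp=\frac{\mathrm i}2(\ba+\overline{\ba}e^2)$. Integrating \eqref{eq:fine} against $\bn$ and using \eqref{eq:first}, we get
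\[
\frac{2\pi}{\gamma}(L\dot g-F)=\Big(W-\frac12\Big)\ba^\perp-\frac{\mathrm i\,\overline{\ba}}2\iint e^2\,\dd\bn\dd\bn+o(1).
\]
In particular $|\dot g|+|\dot\ba|\leq C$. Next, $L\dot Q=2\int(x-g)\,v\,\dd\bn$. All the terms of $v$ other than the one containing $K(x-y)=\mathrm i/\overline{(x-y)}$ are $O(L)$, and by \eqref{eq:first} they contribute $o(1)$. Symmetrizing the remaining term gives
\[
\frac{2\pi}{\gamma}L\dot Q=\mathrm i\iint e^2\,\dd\bn\dd\bn+o(1).
\]
Since $L|\dot\ba||Q|+L|\ba-a(p)|=o(1)$, we obtain \eqref{eq:p} with $W(t)$ in place of $W(0)$.

This identity has two consequences. First, $L\frac{\dd}{\dd t}b(p)=\nabla b(z)\cdot F+o(1)$. Second, $\dot p=\dot z+o(1)$, so that by the symmetry of $R$
\[
2\pi\frac{\dd}{\dd t}R(p,p)=4\pi\nabla_xR(z,z)\cdot\dot z+o(1)=\nabla b(z)\cdot F^{\rm self}+o(1).
\]
Let $H=\iint G\,\dd\bn\dd\bn$. From \eqref{eq:energy} and $W=-L+O(1)$ we find $2\pi\dot H=-\nabla b(z)\cdot F^{\rm ext}+o(1)$. Combining the three relations,
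\[
\frac{\dd}{\dd t}\Big(2\pi H-W(0)\,b(p)-2\pi R(p,p)\Big)=o(1).
\]
On the other hand, \eqref{eq:log} and \eqref{eq:first} give $2\pi H=b(p)W+2\pi R(p,p)+o(1)$. Hence $b(p)(W(t)-W(0))=o(1)$.
\end{proof}

\subsection{The mass outside the core}
Write
\[
\cW(f,\tilde f)=\iint\ln\frac{|x-y|}{\eps}\,f(x)\tilde f(y)\,\dd x\,\dd y,\qquad\cW(f)=\cW(f,f).
\]
If $f$ and $\tilde f$ take values in $[0,C\eps^{-2}]$ and are supported in the same disk of radius $C\eps$, their potentials are bounded on that disk. Hence
\begin{equation}\label{eq:Lip}
|\cW(f)|\leq C,\qquad|\cW(f)-\cW(\tilde f)|\leq C\|f-\tilde f\|_{L^1}.
\end{equation}
We also use Riesz's inequality $\cW(f)\geq\cW(f^*)$ and the contraction property $\|f^*-\tilde f^*\|_{L^1}\leq\|f-\tilde f\|_{L^1}$, see \cite[Theorems 3.7 and 3.5]{LL}.

\begin{remark}\label{rem:D}
These facts give $0\leq D_\eps\leq C$. If $|\omega_i^0|$ is radially nonincreasing, then $f_i$ is within $C\eps$ in $L^1$ of $b(z_i^0)\omega_i^0/\gamma_i$, which is a translate of its own rearrangement. If this is so for all $i$, then $D_\eps\leq C\eps$.
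\end{remark}

\begin{lemma}\label{lem:m}
We have $m(t)\leq(4D_\eps+o(1))/L$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $\bn$ at time $t$ and $f_0$ its initial value. Split $f=f'+f''$ with $f''=f\mathbf 1_{O_t}$. At least half of the mass lies in $B(q,\sqrt\eps)$. With \eqref{eq:log}, this gives $\int\ln(|x-y|/\eps)f'(y)\,\dd y\geq L/4$ for $x\in O_t$. Also $\cW(f'')\geq-Cm$. Therefore
\[
\cW(f)\geq\cW\big((f')^*\big)+m\,(L/2-C).
\]
For each $s\geq0$, the integral of $b$ over $\{|\omega_i|>s\}$ is conserved, and $b=b(z^0)+O(1/L)$ on the support by Theorem~\ref{thm:main}(i), \eqref{eq:boot} and $|g-z|\leq C/L$. Hence $f^*$ is supported in a disk of radius $C\eps$. By the layer cake formula we also get $\|f^*-f_0^*\|_{L^1}\leq C/L$. So \eqref{eq:Lip} yields
\[
\cW\big((f')^*\big)\geq\cW(f_0^*)-C(m+1/L).
\]
Finally, $\cW(f)=\cW(f_0)+o(1)\leq\cW(f_0^*)+D_\eps+o(1)$ by Lemma~\ref{lem:p}. Thus $mL/4\leq D_\eps+o(1)$.
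\end{proof}

\subsection{Proof of Theorem~\ref{thm:disk}}
We build the barrier from an approximate stream function in the frame of $p$. With $\xi=x-p(t)$, let
\[
\Lambda=\ln|\xi|-W(0)+\tfrac12,\qquad\Theta=\ln|\xi|+(\ba\cdot\xi)\Lambda,\qquad\varrho=\exp\Theta=|\xi|\exp\big((\ba\cdot\xi)\Lambda\big).
\]
On $B(p,2r)$, which contains the support, we have $|\xi|(1+|\Lambda|)\leq C\delta$. If $\delta_0$ is small, it follows that on this disk
\begin{equation}\label{eq:rho}
|\xi|/2\leq\varrho\leq2|\xi|,\qquad|\nabla\varrho|\leq2,\qquad|\nabla^2\varrho|\leq C/|\xi| .
\end{equation}

Let $u$ be as in Lemma~\ref{lem:barrier}, with $\mu'=\mu_i$ and the present set $O_t$. Let $h=c_1r$, where $c_1\in(0,1)$ is fixed below, and consider $x\in\supp\bn$ with $|\xi|\geq h/2$. For $y\in B(q,\eps^{1/4})$, \eqref{eq:first} gives $|y-p|\leq2rm+CL^{-3}=o(1)\,r$. In particular $x\in O_t$. Using \eqref{eq:log} on $O_t$, we find
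\begin{align*}
\int_{\R^2\setminus O_t}K(x-y)\,\dd\bn(y)&=K(\xi)+O_{c_1}(m/r)+o(1),\\
\int(\ba\cdot e)e^\perp\,\dd\bn(y)&=(\ba\cdot\xi)K(\xi)+o(1),\\
\int\ln|x-y|\,\dd\bn(y)&=\ln|\xi|+O(Lm)+o(1).
\end{align*}
Note that $Lm\leq m/r$ and $\nabla^\perp\Theta=(1+\ba\cdot\xi)K(\xi)+\Lambda\ba^\perp$. Subtracting \eqref{eq:p} from \eqref{eq:fine}, we arrive at
\[
\frac{2\pi}{\gamma}(u-L\dot p)=\nabla^\perp\Theta-2(\ba\cdot\xi)K(\xi)+O(L|\xi|)+O_{c_1}(m/r)+o(1).
\]
Take the scalar product with $\nabla\varrho=\varrho\nabla\Theta$. The first term disappears. Since $K(\xi)\cdot\nabla\Theta=\Lambda\,K(\xi)\cdot\ba$ and $|\Lambda|\leq CL$, the second one contributes $O(L\varrho)$. Furthermore $\partial_t\varrho+\dot p\cdot\nabla\varrho=\varrho\,(\dot\ba\cdot\xi)\Lambda=O(\varrho)$. By Lemma~\ref{lem:m}, there is $\eta=o(1)$, $\eta>0$, such that $m\leq4(D_\eps+\eta)/L$ and
\[
\partial_t\varrho+\frac1Lu\cdot\nabla\varrho\leq C_3\varrho+C_4\frac{D_\eps+\eta}{\delta L}.
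\]
The constant $C_3$ does not depend on $c_1$, whereas $C_4$ does. We now fix $c_1=\exp(-C_3T)/32$ and set
\[
\phi=\exp(-C_3t)\,\varrho-h-C_4\frac{D_\eps+\eta}{\delta L}\,t .
\]
Where $\phi>0$ we have $|\xi|\geq h/2$. So (b) and (c) of Lemma~\ref{lem:barrier} follow from \eqref{eq:rho} and the previous inequality. Condition (a) holds because $\varrho\leq C\eps$ on the initial support.

For a suitable constant $C_5$, the inequality $C_5t_1(D_\eps+\eta)\leq\delta^2$ implies the smallness condition of the lemma, and it also makes the last term of $\phi$ at most $h$ in absolute value. Then $\exp(-C_3t)\varrho\leq4h$ on the support, and so
\[
|x-p|\leq8\exp(C_3T)\,h=r/4 .
\]
This improves \eqref{eq:boot} to the radius $r/2$, for every $i$. For small $\eps$ we have $2C_5T\eta\leq\delta^2$. A continuity argument now gives the following statement. For each $\delta\leq\delta_0$ there is $\eps(\delta)>0$ such that, if $\eps\leq\eps(\delta)$, $t_1\leq T$ and $2C_5t_1D_\eps\leq\delta^2$, then \eqref{eq:boot} holds on $[0,t_1]$ and $\supp\omega_i(t)\subset B(p_i(t),\delta/L)$ there.

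Let $c=\delta_0^2/(2C_5)$. The choice $\delta=\delta_0$ and Lemma~\ref{lem:p} give \eqref{eq:law}, as well as $|p_i-z_i|\leq C/L$. Next, let $n_\eps\to\infty$ so slowly that $\eps\leq\eps(2^{-n}\delta_0)$ for all $n\leq n_\eps$. Given $t$ with $tD_\eps\leq c$, take the smallest $\delta=2^{-n}\delta_0$, $0\leq n\leq n_\eps$, such that $\delta^2\geq2C_5tD_\eps$. Then $\delta\leq C\sqrt{tD_\eps}+2^{-n_\eps}\delta_0$, which proves \eqref{eq:disk}. \qed

\section{Optimality of the estimates}\label{sec:sharp}

We prove the three items of Proposition~\ref{prop:sharp}, with $\Gamma^k_\eps=0$.

\smallskip
\emph{(i)} Let $\Omega$ be the unit disk and $b=1-|x|^2$. Take $z_1^0=-z_2^0=(\frac12,0)$, $\gamma_1=-\gamma_2=1$, and $\omega^0$ odd in $x_1$. By uniqueness $\omega$ stays odd, so no particle crosses the axis $x_1=0$. Hence $\omega\leq0$ on $\{x_1<0\}$ for all times. The points $z_1$ and $z_2$ rotate uniformly in opposite directions and meet on the axis at $t=T_*$. Just afterwards $z_1$ lies in $\{x_1<0\}$, where no positive circulation can be found.

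\smallskip
\emph{(ii)} Take $N=2$, radially nonincreasing profiles, $\nabla b(z_1^0)\neq0$ and $z_2^0=z_1^0+s\mathbf e$, where the unit vector $\mathbf e$ is not parallel to $\nabla b(z_1^0)$. As $s\to0$,
\[
F_1(0)=-\frac{\gamma_2}{2\pi s}\mathbf e^\perp+O(|\ln s|).
\]
So $\nabla b(z_1^0)\cdot F_1(0)\neq0$ for a fixed small $s$. By \eqref{eq:law},
\[
L\big(b(p_1(t_1))-b(z_1^0)\big)\longrightarrow\int_0^{t_1}\nabla b(z_1)\cdot F_1\,\dd t\quad\text{as }\eps\to0,
\]
and the limit is not zero for small $t_1>0$. By \eqref{eq:disk}, the support lies within $o(1/L)$ of $p_1(t_1)$.

\smallskip
\emph{(iii)} Let $N=1$, $\gamma_1=1$ and $\nabla b(z^0)\neq0$. Start with a sharply concentrated, radially nonincreasing $\omega^0$. By Theorem~\ref{thm:disk}, $\supp\omega(t)\subset B(z(t),C/L)$ on $[0,T]$. Let $\mathbf e=\dot z(0)/|\dot z(0)|$, so that $\mathbf e^\perp=\nabla b(z^0)/|\nabla b(z^0)|$. Consider the fluid particle $x(t)$ issued from $z^0-\kappa\mathbf e/L$, with $\kappa$ large, and put $\xi=x-z$. As long as $\kappa/(2L)\leq|\xi|\leq\rho$, \eqref{eq:v} gives
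\[
v(x)=\frac{K(\xi)}{2\pi}+O(\ln L)\,a(x)^\perp+O\Big(1+\frac1{L|\xi|^2}\Big).
\]
Hence $\dot\xi=-\dot z(0)+O(t+1/\kappa+\ln L/L)$. Let $s(t)=\kappa/L+|\dot z(0)|t$. If $\kappa$ is large and $t_1$ is small, a continuity argument gives $|\xi+s\mathbf e|\leq s/10$ on $[0,t_1]$. There $\nabla b(x)\cdot K(\xi)\leq-c/s$, and so
\[
\frac{\dd}{\dd t}b(x)\leq-\frac{c}{Ls}+\frac CL+\frac{C}{L^2s^2}.
\]
Integration yields $b(x(t_1))\leq b(z^0)-c\ln L/L$ for small $\eps$, with a smaller $c>0$.

It remains to put vorticity on this particle. For $\tau>0$, consider the initial datum $c_\tau(\omega^0+\tau\mathbf 1_{B(x(0),1/L)})$, where $c_\tau$ normalizes the circulation to $1$. For $\tau\leq\eps$ it satisfies Assumption~\ref{ass:data}, with a fixed $M_0$. Let $\tau\to0$ with $\eps$ fixed. The velocities are uniformly bounded and log-Lipschitz, so the flows are equicontinuous. By \eqref{eq:BS}, any limit is the flow of a solution with datum $\omega^0$. By uniqueness, the flows converge to the flow considered above. For $\tau$ small enough, the image of $x(0)$ at time $t_1$ is thus a point of the support at which $b\leq b(z^0)-c\ln L/(2L)$. \qed

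\end{document}
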